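\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exemple}[theo]{Example}
\numberwithin{equation}{section}

\def\CM{{\mathbb C}}\def\QM{{\mathbb Q}}\def\PM{{\mathbb P}}\def\FM{{\mathbb F}}
\def\CC{{\mathcal C}}\def\QC{{\mathcal Q}}\def\XC{{\mathcal X}}
\def\AG{{\mathfrak A}}\def\SG{{\mathfrak S}}
\def\e{\varepsilon}\def\l{\lambda}\def\b{\beta}\def\d{\delta}\def\s{\sigma}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ed}{ed}\DeclareMathOperator{\gd}{gd}

\begin{document}

\title{Invariant quadrics and generic polynomials for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
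We prove that the quotient of the quadric $\sum x_i=\sum x_i^2=0$ by the alternating
group $\AG_n$ is rational, provided $n$ has enough non-zero binary digits (three suffice
over $\CM$). Consequently, over $\QM(\sqrt{-1})$ and for $n$ in a set of density one,
$\AG_n$ has a generic polynomial with $n-3$ parameters, which matches the
Buhler--Reichstein bound for its essential dimension. In odd characteristic $p$, the number
of parameters drops to $n-4$ for almost all multiples $n$ of $p$.
\end{abstract}

\maketitle

Let $G$ be a finite group and let $k$ be a field. A monic separable polynomial in
$k(t_1,\dots,t_d)[T]$ is {\it generic} for $G$ if its Galois group is $G$ and if every Galois
extension with group $G$ of a field containing $k$ is the splitting field of one of its
specializations. The least possible number $d$ of parameters is the {\it generic dimension}
$\gd_k(G)$. It is bounded below by the essential dimension $\ed_k(G)$, and comparing the two
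is a standard problem of constructive Galois theory~\cite[Chap.~8]{JLY}.

For $n\ge 5$, Buhler and Reichstein~\cite{BR} proved that $\ed_k(\AG_n)\le n-3$ in
characteristic $0$, and no better bound is known there. Is this bound achieved by a generic
polynomial? The answer is positive for $n=5$ (see~\cite{HT}). For large $n$, the mere existence
of a generic polynomial is recent. After the work of Maeda~\cite{maeda}, Plans~\cite{plans} and
Scavia~\cite{scavia}, Noether's problem was solved for all alternating groups in~\cite{noether},
which provides a generic polynomial with $n$ parameters. Translating and rescaling the roots
accounts for only two of them. We remove a third one, and sometimes a fourth.

Assume that the characteristic $p\ge 0$ of $k$ is not $2$. Let $W=\SG_n$ act on $V=k^n$ and let
$W'=\AG_n$. We set $\d=1$ if $n=0$ in $k$, and $\d=0$ otherwise. Let $V^\flat$ be the hyperplane
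$\sum x_i=0$, taken modulo the line of constant vectors if $\d=1$. The equation $\sum x_i^2=0$
defines a smooth $W$-stable quadric $\XC\subset\PM(V^\flat)$ of dimension $n-3-\d$. Write
$$n=2^{a_1}+\cdots+2^{a_s}\qquad\text{with}\qquad a_1>\cdots>a_s\ge 0,$$
and consider the following condition:
$$\text{\it there is a non-constant $c\in k^s$ such that }\
\sum_{i=1}^s 2^{a_i}c_i=\sum_{i=1}^s 2^{a_i}c_i^2=0.\leqno{({\mathrm H})}$$
We first prove a rationality statement (see Theorem~\ref{theo:rational}):

\bigskip

\noindent{\bf Theorem A.} {\it If $({\mathrm H})$ holds, then $\XC/W'$ is rational over $k$.}

\bigskip

The same condition ensures that every $W'$-extension comes from a point of $\XC/W'$. This leads
to our second result (see Theorem~\ref{theo:generic} and Example~\ref{ex:H}):

\bigskip

\noindent{\bf Theorem B.} {\it If $({\mathrm H})$ holds, then $\AG_n$ has a generic polynomial of
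degree $n$ over $k$ with $n-3-\d$ parameters. In particular:
\begin{itemize}
\item[(a)] $\gd_\CM(\AG_n)\le n-3$ if $s\ge 3$.
\item[(b)] $\gd_k(\AG_n)\le n-3$ if $s\ge 6$ and $k$ is a totally imaginary number field.
\item[(c)] $\gd_{\FM_p}(\AG_n)\le n-3$ if $s\ge 4$ and $p$ is an odd prime not dividing $n$.
\item[(d)] $\gd_{\FM_p}(\AG_n)\le n-4$ if $s\ge 5$ and $p$ is an odd prime dividing $n$.
\end{itemize}}

\bigskip

Only $O((\log N)^5)$ integers $n\le N$ have $s\le 5$. So the above question is answered for almost
all $n$, over every totally imaginary number field. It is not answered for all pairs $(n,k)$:
condition (H) fails if $s\le 2$, and it fails if $k$ is formally real. Statement (d) realizes by a
generic polynomial the bound $n-4$ that Edens and Reichstein~\cite{ER} obtained for the essential
dimension by means of the same quadric.

The proof uses the eigenvalues of the skew-symmetric matrix $(1/(x_i-x_j))$ as coordinates on
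$V/W$, together with the diagonal entries of $\diag(x_1,\dots,x_n)$ in a basis of eigenvectors.
This is the self-duality of the Calogero--Moser system~\cite{KKS,wilson}, restricted to the locus
of zero momenta studied by Krichever and Zabrodin~\cite{KZ}. For odd $n$, the kernel of this
matrix underlies Mestre's construction~\cite{mestre}. Generators of $k(V)^W$ divided into two
families are also used in~\cite{noether}, and we claim no priority for such coordinates. Our
contribution is that, in these coordinates, the equation $\sum x_i^2=0$ is still quadratic in the
second family of variables, and that its quadratic part is built from a trace form of degree
$\lfloor n/2\rfloor$. Springer's theorem on extensions of odd degree can therefore be applied
twice: on one side of the duality to get rationality, and on the other side to get genericity.

Section~\ref{sec:prelim} collects the facts on quadratic forms that we need.
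Section~\ref{sec:setup} introduces the two matrices and the duality between them. Theorem~A is
established in Section~\ref{sec:rational} and Theorem~B in Section~\ref{sec:generic}.

\section{Notation, quadratic forms}\label{sec:prelim}

We keep the notation $k$, $n$, $s$, $a_i$, $\d$ of the introduction and we write
$$n=2m+\e\quad\text{with}\quad \e\in\{0,1\},\qquad\qquad r=m+\e.$$

Let $K$ be a field containing $k$. A {\it pointed space} over $K$ is a finite dimensional vector
space $M$, endowed with a non-degenerate symmetric bilinear form $\b$ and a non-zero vector $e$
such that $\b(e,e)=n$. We abbreviate $\b(v,v)$ as $\b(v)$ and we set
$$M^\flat=e^\perp/(e^\perp\cap Ke).$$
The form induced on $M^\flat$ is non-degenerate, and $\dim M^\flat=\dim M-1-\d$.
Three examples will be used. In each of them, $M$ is an algebra and $e$ is its unit.
\begin{itemize}
\item[$\bullet$] The space $B=k^s$, with $\b(c)=\sum 2^{a_i}c_i^2$.
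\item[$\bullet$] An \'etale $K$-algebra $E$ of degree $n$, with $\b(x)=\Tr_{E/K}(x^2)$.
This includes $V=k^n$.
\item[$\bullet$] The space $M(F)=F\times K^\e$, where $F$ is an \'etale $K$-algebra of degree $m$,
with $\b(y,y_0)=2\Tr_{F/K}(y^2)+y_0^2$. The coordinate $y_0$ is absent if $\e=0$.
\end{itemize}
Condition (H) says exactly that $B^\flat$ is isotropic. It forces $\dim B^\flat\ge 2$, that is,
$s\ge 3+\d$. Hence $n\ge 7$, and $n\ge 15$ if $\d=1$. So (H) implies
\begin{equation}\label{eq:large}
m\ge 3\qquad\text{and}\qquad r-1-\d\ge 3.
\end{equation}

\begin{exemple}\label{ex:H}
A non-degenerate quadratic form is isotropic as soon as its dimension is at least $2$ over an
algebraically closed field, at least $3$ over a finite field, and at least $5$ over a totally
imaginary number field (see~\cite[Chap.~XI,~\S6]{lam}). As $\dim B^\flat=s-1-\d$, condition (H)
holds in the four situations listed in Theorem~B.~$\blacksquare$
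\end{exemple}

Springer's theorem states that a quadratic form which becomes isotropic over a finite extension of
odd degree is isotropic~\cite[Chap.~VII,~Theo.~2.7]{lam}. Part (a) of the next lemma is a known
consequence (compare~\cite{BrR,ER}), and part (b) has the same proof.

\begin{lem}\label{lem:springer}
Assume $({\mathrm H})$, and let $K$ be a field containing $k$.
\begin{itemize}
\item[(a)] If $E$ is an \'etale $K$-algebra of degree $n$, then $E^\flat$ is isotropic.
\item[(b)] If $F$ is an \'etale $K$-algebra of degree $m$, then $M(F)^\flat$ is isotropic.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $G\subset\SG_n$ be the Galois group of the splitting field of $E$, and let $K'$ be the
fixed field of a Sylow $2$-subgroup $P$ of $G$. Then $[K':K]$ is odd. The group $P$ lies in a
Sylow $2$-subgroup of $\SG_n$, whose orbits have cardinalities $2^{a_1},\dots,2^{a_s}$. So
$K'\otimes_K E$ is a product of $s$ algebras having these degrees. The corresponding idempotents
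define an isometric embedding $K'\otimes_k B\to K'\otimes_K E$ which preserves $e$. It induces an
isometric embedding $K'\otimes_k B^\flat\to K'\otimes_K E^\flat$. The latter space is therefore
isotropic, and Springer's theorem applies.

(b) Over a suitable extension $K'$ of odd degree, $F$ becomes in the same way a product of algebras
of degrees $2^{a_i-1}$, where $i$ runs over the indices such that $a_i\ge 1$. The form $\b$ takes
the values $2^{a_i}$ on the corresponding idempotents. If $\e=1$, it takes the value $1=2^{a_s}$ on
the idempotent of the last factor of $M(F)$. This gives an isometric embedding
$K'\otimes_k B\to K'\otimes_K M(F)$ preserving $e$, and we finish as in (a).
\end{proof}

\section{Set-up}\label{sec:setup}

\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
{\bf Hypothesis and notation.} {\it From now on, $({\mathrm H})$ holds. We denote by
$\CC\subset V$ the affine cone defined by $\sum x_i=\sum x_i^2=0$, and we set $K=k(\CC)^W$.}
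\end{minipage}}
\end{center}

\medskip

The cone $\CC$ is a quadric of rank $n-1-\d\ge 3$ in a hyperplane, so it is geometrically integral
of dimension $n-2$. The coordinates $x_1,\dots,x_n$ will be viewed in $k(\CC)$. They are pairwise
distinct, because $\CC$ spans this hyperplane. So $W$ acts faithfully on $k(\CC)$. As $k(\CC)$ has
degree at most $n!$ over the subfield generated by the coefficients of $\prod(T-x_i)$, this
subfield is $K$.

\subsection{Two matrices}
Let $X=\diag(x_1,\dots,x_n)$, and let $Y$ be the skew-symmetric matrix with entries
$Y_{ij}=1/(x_i-x_j)$ for $i\ne j$. If $J$ is the $n\times n$ matrix all of whose entries are $1$,
then
\begin{equation}\label{eq:CM}
XY-YX=J-\Id.
\end{equation}
An element of $W$ transforms $X$ and $Y$ into their conjugates by one and the same permutation
matrix. Hence $K$ contains the coefficients of $\det(T-Y)$ and all the traces $\Tr(XY^i)$.

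We denote by $N$ the pointed space $M(k^m)=k^r$. Its coordinates are indexed by $1,\dots,m$, and
also by $0$ if $\e=1$. We set $I=\{\pm1,\dots,\pm m\}$ if $\e=0$ and $I=\{0,\pm1,\dots,\pm m\}$ if
$\e=1$, so that $|I|=n$.

\begin{lem}\label{lem:simple}
The matrix $Y$ has $n$ distinct eigenvalues in an algebraic closure of $k(\CC)$.
\end{lem}

\begin{proof}
It suffices to find one point of $\CC$, over some extension of $k$, at which $Y$ is defined and
has distinct eigenvalues. We may thus assume that $k$ is algebraically closed.

By~\eqref{eq:large}, the isotropic cone of $e^\perp\subset N$ is irreducible and spans $e^\perp$.
The equation of $e^\perp$ involves all the $r\ge 4$ coordinates, so this cone contains a vector
$y$ with pairwise distinct coordinates. The image of $y$ in $N^\flat$ is non-zero, so there exists
$y'\in e^\perp$ such that $\b(y')=0$ and $\b(y,y')=1$. Choose $b_1,\dots,b_m\in k^\times$ with
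distinct squares, let $\tau$ be an indeterminate, and set
$$y(\tau)=y-\tau^2(b_1^2+\cdots+b_m^2)\,y'.$$
Consider the point $x(\tau)$ whose $n$ coordinates are the $y_j(\tau)\pm\tau b_j$ for
$1\le j\le m$, together with $y_0(\tau)$ if $\e=1$. The sum of these coordinates is
$\b(y(\tau),e)=0$, and the sum of their squares is
$$\b(y(\tau))+2\tau^2(b_1^2+\cdots+b_m^2)=0.$$
So $x(\tau)$ lies on $\CC$. At this point, $\tau Y$ has its entries in $k[[\tau]]$. Modulo $\tau$,
it is block diagonal, with blocks
$$\frac{1}{2b_j}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad(1\le j\le m)$$
and a zero block of size $\e$. This reduction has $n$ distinct eigenvalues, and the lemma follows.
\end{proof}

Since $Y$ is skew-symmetric, its eigenvalues can be written $(\l_a)_{a\in I}$, with
$\l_{-a}=-\l_a$. We set $z_j=-\l_j^2$ for $1\le j\le m$, so that
$$\det(T-Y)=T^\e\prod_{j=1}^m(T^2+z_j).$$
The $z_j$ are distinct and non-zero. Their elementary symmetric functions $c_1,\dots,c_m$ belong to
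$K$. We set $L=K(z_1,\dots,z_m)$; this is a Galois extension of $K$ of degree at most $m!$.

Let $\Pi_a$ be the spectral projector of $Y$ associated with $\l_a$, and let
$$q_a=\Tr(X\Pi_a).$$
The transpose of $\Pi_a$ is $\Pi_{-a}$ and $X$ is symmetric, so $q_{-a}=q_a$. The projector
$\Pi_j+\Pi_{-j}$ is a polynomial in $Y$ with coefficients in $L$, and so is $\Pi_0$ if $\e=1$.
Hence all the $q_a$ belong to $L$. We view $q=(q_a)_{a\in I,\,a\ge 0}$ as a vector of
$L\otimes_k N$.

\subsection{Duality}
The next lemma is the classical normal form for the solutions of~\eqref{eq:CM}
(see~\cite{KKS,wilson}).

\begin{lem}\label{lem:dual}
The matrix $X$ is conjugate to the matrix $X^\vee$, indexed by $I\times I$, which is defined by
$$X^\vee_{aa}=q_a\qquad\text{and}\qquad X^\vee_{ab}=\frac{1}{\l_b-\l_a}\quad(a\ne b).$$
\end{lem}

\begin{proof}
Let $X'$ and $J'$ be the matrices of $X$ and $J$ in a basis of eigenvectors of $Y$. Then
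$X'_{aa}=q_a$, and~\eqref{eq:CM} gives $J'_{aa}=1$ and $(\l_b-\l_a)X'_{ab}=J'_{ab}$ for $a\ne b$.
As $J'$ has rank one, its entries have the form $J'_{ab}=v_a/v_b$. Rescaling the eigenvectors makes
them all equal to $1$.
\end{proof}

Let us treat for a moment $\l_1,\dots,\l_m$ and the coordinates of $q$ as indeterminates. Changing
the sign of $\l_j$ conjugates $X^\vee$ by the transposition of $j$ and $-j$. Likewise, permuting
the pairs $(\l_j,q_j)$ conjugates $X^\vee$ by a permutation of $I$. This shows:

\begin{coro}\label{coro:dual}
The coefficients of $\prod(T-x_i)$ are given by polynomials in $q$ with coefficients in
$k[z_j^{\pm1},(z_i-z_j)^{-1}]$. These expressions are invariant under the permutations of the
pairs $(z_j,q_j)$, $1\le j\le m$.
\end{coro}

For the same reason, $\sum_{a\ne b}(\l_a-\l_b)^{-2}$ is a symmetric rational function $U(z)$ of
$z=(z_1,\dots,z_m)$, defined whenever the $z_j$ are distinct and non-zero. By
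Lemma~\ref{lem:dual}, the equations $\Tr(X)=\Tr(X^2)=0$ become
\begin{equation}\label{eq:quadric}
\b(q,e)=0\qquad\text{and}\qquad\b(q)=U(z).
\end{equation}

\section{Rationality of $\XC/W'$}\label{sec:rational}

\begin{theo}\label{theo:rational}
The field $k(\XC)^{W'}$ is purely transcendental over $k$, of transcendence degree $n-3-\d$.
\end{theo}

The proof occupies this section. It rests on three facts:
\begin{itemize}
\item[(A)] Birationally, the equations~\eqref{eq:quadric} describe $\CC/W$
(Lemma~\ref{lem:model}).
\item[(B)] They can be solved rationally (Lemma~\ref{lem:solve}).
\item[(C)] The double cover $\CC/W'\to\CC/W$ is obtained by extracting a square root of $c_m$
(Lemma~\ref{lem:pfaffian}).
\end{itemize}
We then pass from the cone $\CC$ to the quadric $\XC$ in~\S\ref{sub:end}.

\subsection{A quadric bundle}
Let $\QC$ be the variety of pairs $(z,q)\in{\mathbb A}^m\times N$ which satisfy~\eqref{eq:quadric},
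the $z_j$ being distinct and non-zero. By~\eqref{eq:large}, the restriction of $\b$ to $e^\perp$
has rank at least $3$. So $\QC$ is geometrically integral of dimension $m+r-2=n-2$, and its fibers
over the space of the $z_j$ are integral quadrics in $e^\perp$. The group $\SG_m$ acts faithfully
on $\QC$ by permuting the pairs $(z_j,q_j)$.

\begin{lem}\label{lem:model}
We have $L=k(\QC)$ and $K=k(\QC)^{\SG_m}$.
\end{lem}

\begin{proof}
The field $K$ is generated by the coefficients of $\prod(T-x_i)$. So Corollary~\ref{coro:dual}
shows that $L=k(z,q)$. Thus $(z,q)$ is a point of $\QC$ whose coordinates generate a field of
transcendence degree $n-2$. It must be the generic point, whence $L=k(\QC)$. By
Corollary~\ref{coro:dual} again, $K\subset L^{\SG_m}$. Equality holds because $[L:K]\le m!$.
\end{proof}

In particular, $z_1,\dots,z_m$ are algebraically independent over $k$.

\subsection{A hyperbolic plane}
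We set
$$L_0=k(z_1/c_1,\dots,z_m/c_1)\qquad\text{and}\qquad K_0=L_0^{\SG_m}.$$
The extension $L_0/K_0$ is Galois with group $\SG_m$. Let
$$M=(L_0\otimes_k N)^{\SG_m}.$$
By Galois descent, $L_0\otimes_{K_0}M=L_0\otimes_k N$. A vector of $M$ is determined by its
coordinate of index $1$, which is any element of $F=L_0^{\SG_{m-1}}$, and, if $\e=1$, by its
coordinate of index $0$, which is any element of $K_0$. (Here $\SG_{m-1}$ is the stabilizer of
$1$.) This identifies $M$ with the pointed space $M(F)$ over $K_0$.

By Lemma~\ref{lem:springer}(b), the space $M^\flat$ contains a hyperbolic plane. Put $h=r-3-\d$.
We can therefore choose a basis of $e^\perp\subset M$ consisting of vectors $f$, $f'$,
$g_1,\dots,g_h$, together with $e$ if $\d=1$, such that
$$\b(f)=\b(f')=0,\qquad\b(f,f')=1\qquad\text{and}\qquad\b(f,g_i)=\b(f',g_i)=0.$$
The vector $q\in L\otimes_k N$ is orthogonal to $e$, so we may write
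\begin{equation}\label{eq:coordinates}
q=uf+vf'+w_1g_1+\cdots+w_hg_h+te,
\end{equation}
where $t=0$ by convention if $\d=0$. Both $q$ and the basis vectors are $\SG_m$-invariant. Hence
the coefficients in~\eqref{eq:coordinates} belong to $K$.

\begin{lem}\label{lem:solve}
We have $u\ne 0$ and $K=k(c_1,\dots,c_m,u,w_1,\dots,w_h,t)$.
\end{lem}

\begin{proof}
The generic fiber of $\QC$ over $k(z)$ is an integral quadric, so it lies in no hyperplane of
$e^\perp$. Thus $u\ne 0$. Let $K_1\subset K$ be the field on the right-hand side of the statement.
It contains $k(z)^{\SG_m}$, hence $K_0$ and $U(z)$. The second equation of~\eqref{eq:quadric} reads
$$2uv+\b(w_1g_1+\cdots+w_hg_h)=U(z),$$
so $v\in K_1$. By~\eqref{eq:coordinates} and Lemma~\ref{lem:model}, we get
$L=K_1(z_1,\dots,z_m)$. Therefore $[L:K_1]\le m!=[L:K]$, and $K_1=K$.
\end{proof}

\subsection{The double cover}

\begin{lem}\label{lem:pfaffian}
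There exists $\pi\in k(\CC)$, homogeneous of degree $-m$ in the differences $x_i-x_j$, such that
$$\pi^2=c_m\qquad\text{and}\qquad k(\CC)^{W'}=K(\pi).$$
\end{lem}

\begin{proof}
If $n$ is even, we take $\pi=\Pf(Y)$. Then $\pi^2=\det(Y)=c_m$.

If $n$ is odd, we take for $\pi$ the Pfaffian of the skew-symmetric matrix of size $n+1$ obtained
by bordering $Y$ with the first row $(0,1,\dots,1)$. Let $Y^{(i)}$ be the matrix $Y$ with its
$i$-th row and column deleted, and let $l$ be the column vector with entries
$l_i=(-1)^{i+1}\Pf(Y^{(i)})$. Expansion of Pfaffians along a row gives $\pi=\sum l_i$ and $Yl=0$.
Multiplying~\eqref{eq:CM} by ${}^t l$ on the left and by $l$ on the right, we find
$(\sum l_i)^2=\sum l_i^2$. Consequently,
$$\pi^2=\sum_{i=1}^n\det(Y^{(i)})=c_m.$$

In both cases $\pi\ne 0$, and a permutation of the $x_i$ multiplies $\pi$ by its signature. So
$\pi$ generates the quadratic extension $k(\CC)^{W'}$ of $K$.
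\end{proof}

\subsection{End of the proof}\label{sub:end}
Lemmas~\ref{lem:solve} and~\ref{lem:pfaffian} give
$$k(\CC)^{W'}=k(c_1,\dots,c_{m-1},\pi,u,w_1,\dots,w_h,t).$$
If $t$ is omitted when $\d=0$, this list has $m+1+h+\d=n-2$ elements. They are therefore
algebraically independent.

Let $a$ be an indeterminate. Let $b$ be another indeterminate if $\d=1$, and let $b=0$ otherwise.
The subfield $k(\XC)$ of $k(\CC)$ consists of the functions which are unchanged by the substitution
$x_i\mapsto ax_i+b$. This substitution sends $(X,Y)$ to $(aX+b\Id,a^{-1}Y)$. It extends to $L$ by
$z_j\mapsto a^{-2}z_j$, and then it fixes $L_0$ and sends $q$ to $aq+be$. The vectors $f$, $f'$,
$g_i$ have their coordinates in $L_0$, so the effect on our generators is
\begin{equation}\label{eq:weights}
c_i\mapsto a^{-2i}c_i,\quad\pi\mapsto a^{-m}\pi,\quad u\mapsto au,\quad
w_i\mapsto aw_i,\quad t\mapsto at+b.
\end{equation}
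Let
$$R=k\bigl(c_1u^2,\,c_2u^4,\dots,c_{m-1}u^{2m-2},\ \pi u^m,\ w_1/u,\dots,w_h/u\bigr).$$
Then $k(\CC)^{W'}=R(u,t)$. By~\eqref{eq:weights}, the elements of $R(u,t)$ which are unchanged by
the substitution are exactly those of $R$. So $k(\XC)^{W'}=R$, and $R$ is generated by
$m+h=n-3-\d$ algebraically independent elements. Theorem~\ref{theo:rational} is proved.\qed

\section{Generic polynomials}\label{sec:generic}

Let $d=n-3-\d$, and denote by $t_1,\dots,t_d$ the above generators of $R$. We set
$$\xi_i=\frac{x_i-t}{u}\qquad\text{and}\qquad P=\prod_{i=1}^n(T-\xi_i).$$
By~\eqref{eq:weights}, the $\xi_i$ belong to $k(\XC)$. They are distinct and, since $t$ and $u$
belong to $K$, the group $W$ permutes them in the natural way. So $P\in k(t_1,\dots,t_d)[T]$.

\begin{theo}\label{theo:generic}
The polynomial $P$ is generic for $\AG_n$ over $k$.
\end{theo}

\begin{proof}
The group $W'$ acts faithfully on the roots of $P$. So $k(\XC)$ is the splitting field of $P$ over
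$R$, and the Galois group is $W'$.

Let now $\Omega/\Omega_0$ be a Galois extension with $k\subset\Omega_0$, whose Galois group is
identified with $W'$. The field $\Omega_0$ is infinite, because $W'$ is not cyclic. Let
$$E=\{y\in\Omega^n~|~\s(y_i)=y_{\s(i)}\text{ for all $\s\in W'$ and all $i$}\}.$$
This is an \'etale $\Omega_0$-algebra of degree $n$. Moreover,
$\Omega\otimes_{\Omega_0}E=\Omega\otimes_k V$ as pointed spaces. So the projective quadric $\XC_E$
of $E^\flat$ becomes equal to $\XC$ over $\Omega$. By Lemma~\ref{lem:springer}(a), the smooth
quadric $\XC_E$ has a rational point. It is therefore rational over $\Omega_0$, and
$\XC_E(\Omega_0)$ is Zariski dense in $\XC$ over $\Omega$.

Hence we can choose $y\in\XC_E(\Omega_0)$ such that:
\begin{itemize}
\item[(1)] the functions $t_1,\dots,t_d$ and $\xi_1,\dots,\xi_n$ are defined at $y$;
\item[(2)] the denominators of the coefficients of $P$ do not vanish at $(t_1(y),\dots,t_d(y))$;
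\item[(3)] the values $\xi_1(y),\dots,\xi_n(y)$ are distinct.
\end{itemize}
By the definition of $E$, a Galois automorphism $\s$ acts on $y$ through the corresponding
permutation of the coordinates. The functions $t_j$ are $W'$-invariant and defined over $k$, so
$t_j(y)\in\Omega_0$. For the same reason, $\s(\xi_i(y))=\xi_{\s(i)}(y)$. The specialization of $P$
at $(t_1(y),\dots,t_d(y))$ thus has $n$ distinct roots in $\Omega$, on which the Galois group acts
faithfully. Its splitting field over $\Omega_0$ is $\Omega$.
\end{proof}

Theorem~B follows from Theorem~\ref{theo:generic} and Example~\ref{ex:H}.

\begin{rema}
For $n=7$, the bound in Theorem~B(a) is sharp, since $\ed_\CM(\AG_7)=4$ by a theorem of
Duncan~\cite{duncan}. We do not prove sharpness for larger $n$. However, a generic polynomial with
fewer than $n-3$ parameters over a field of characteristic $0$ would improve the bound
of~\cite{BR} on the essential dimension of $\AG_n$.~$\blacksquare$
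\end{rema}

\end{document}
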